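\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hyp}[2]{{}_{#1}F_{#2}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Charged Schr\"odinger blocks in $1+1$ dimensions\\
from a factorization of the quartic Casimir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shimada's theorem on charge-two Schr\"odinger blocks in
one spatial dimension. The theorem concerns four-point functions that obey free
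equations at their first and last insertions. It reduces the quartic Casimir
equation to two coupled ordinary differential equations and, at generic
dimension, yields one block for each primary parity. We show that on these
four-point functions the Casimir is, up to an additive constant, a product of four
first-order spatial operators. The factors are found in the original coordinates
by completing a square in the special conformal generator, so that no conformal
frame or expansion of the Casimir in invariant variables is required. A single
scalar recursion then gives the blocks of both parities, with their Kummer-product
expansions and collinear ${}_4F_3$ values. Their convergence follows from a
three-term recurrence.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Schr\"odinger symmetry governs scaling with dynamical exponent two, both in
nonequilibrium statistical systems \cite{Henkel} and in nonrelativistic conformal
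field theories \cite{NishidaSon}. The operator product expansion (OPE) decomposes
the four-point functions of such theories into blocks, one for each exchanged
primary family \cite{GKP,Pal}. Relativistic blocks can be computed as
eigenfunctions of a Casimir operator, following Dolan and Osborn
\cite{DolanOsborn}. The nonrelativistic problem is harder for two reasons: the
Casimir is quartic \cite{Perroud,AizawaDobrev}, and symmetry leaves even the
three-point functions undetermined \cite{Henkel,VolovichWen}.

Golkar and Son observed that a field at the unitarity bound supplies an extra
constraint, since it obeys a free Schr\"odinger equation when it acts on the vacuum
\cite{GolkarSon}. A family of blocks for such fields was obtained by solving the
Calogero model \cite{ShimadaShimada}. Recently Shimada \cite{Shimada} showed that
no model is needed in one spatial dimension. The free equations at the first and
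last insertions, called the endpoint equations, express a block through two
\emph{seeds}, which are functions of the time cross-ratio. The Casimir equation is
equivalent to a coupled system for the seeds, and the OPE singles out its
solutions. We state this result as Theorem~\ref{thm:main}.

Most of the labor in the proof of Ref.~\cite{Shimada}, the only one we know, lies
in the reduction of the Casimir \cite[Appendix~A]{Shimada}. One insertion is sent
to infinity, and five generators are carried through two changes of variables and a
conjugation. Three second-order operators are formed from them and multiplied out.
After the fourth derivatives cancel, part of the result is recognized as a
combination of the endpoint operators.

Here we replace this computation by two short identities. Let $S_i$ be the free
Schr\"odinger operator at insertion $i$, and let $\Omega$ be the suitably
normalized Casimir of insertions 1 and 2. For a covariant function $W$ with
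$S_1W=S_4W=0$,
\begin{equation}\label{eq:intro}
 \begin{aligned}
 (\Omega+\tfrac34)W&=(x_{21}-t_{21}\partial_{x_1})^2\,S_2W,\\
 t_{32}^2\,S_2W&=(x_{31}-t_{31}\partial_{x_1})
 (x_{41}-t_{31}\partial_{x_1}+t_{43}\partial_{x_4})W,
 \end{aligned}
\end{equation}
where $t_{ij}=t_i-t_j$ and $x_{ij}=x_i-x_j$. The first line is the discriminant of
a quadratic polynomial, and the second is a Ward identity. Together they express
the Casimir through $\partial_{x_1}$ and $\partial_{x_4}$ alone. Each of $x_1$ and
$x_4$ enters just one invariant, and does so linearly, so the reduced equation can
be read off. We then solve that equation for the full block, treating both parities
at once. Convergence requires neither an integral representation nor the asymptotics
of Kummer functions.

Several ingredients are known. The subtraction of the center-of-mass part of the
generators is standard \cite{Feinsilver}. Its form for one insertion, which is our
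starting point, serves in \cite[Sec.~2.2]{Shimada} to compute the Casimir
eigenvalue, and the equal-time case of our Lemma~\ref{lem:pair} appears in
\cite[Sec.~7.1]{Shimada}. The algebra behind the second line of \eqref{eq:intro} is
the resonance identity familiar from the cubic Schr\"odinger equation (see, e.g.,
\cite{Bourgain,ErdoganTzirakis}). We also keep two elementary steps of
Ref.~\cite{Shimada}, with proofs: the Taylor recursion that recovers a function from
its seeds, and its use in showing that the seed equations suffice.

Section~\ref{sec:setting} fixes the conventions and states the theorem.
Sections~\ref{sec:endpoints}, \ref{sec:casimir}, and~\ref{sec:blocks} prove its
three parts, and Section~\ref{sec:discussion} comments on the factors.
Appendix~\ref{app:offshell}, which the proof does not use, recovers the operator
identity of Ref.~\cite{Shimada} that holds without the endpoint equations.

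\section{Setting and statement}\label{sec:setting}
\subsection{Generators, invariants, and assumptions}\label{sec:assumptions}
Consider four insertions $(t_i,x_i)$ of dimension $1/2$, with $t_1<t_2<t_3<t_4$
and masses $m_1=m_2=-1$, $m_3=m_4=1$. At each insertion the Schr\"odinger algebra
acts by
\begin{equation}\label{eq:generators}
 \begin{gathered}
 H=\partial_t,\qquad P=\partial_x,\qquad M=m,\qquad G=t\partial_x+mx,\\
 D=2t\partial_t+x\partial_x+\tfrac12,\qquad
 K=t^2\partial_t+tx\partial_x+\tfrac12t+\tfrac12mx^2,
 \end{gathered}
\end{equation}
and the free Schr\"odinger operator is $S=\partial_t-\partial_x^2/(2m)$. A subscript
$i$ indicates the insertion. The quartic Casimir \cite{AizawaDobrev} of the first
pair is
\begin{equation}\label{eq:quartic}
 \widetilde C_4^{(12)}=(2MD-\{P,G\})^2-2\{2MK-G^2,\,2MH-P^2\}=:16\,\Omega,
\end{equation}
where braces are anticommutators and each generator is summed over $i=1,2$, so that
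$M=-2$.

With the segment velocities $v_{ij}=x_{ij}/t_{ij}$, the invariants of
Ref.~\cite{Shimada} are
\begin{equation}\label{eq:invariants}
 \tau=\frac{t_{21}t_{43}}{t_{31}t_{42}}\in(0,1),\qquad
 \xi=a\,t_{21}(v_{32}-v_{21}),\qquad \eta=b\,t_{43}(v_{43}-v_{32}).
\end{equation}
The factors $a,b>0$ depend only on the times:
\begin{equation}\label{eq:ab}
 a^2=\frac{t_{32}}{2t_{21}t_{31}},\qquad b^2=\frac{t_{32}}{2t_{43}t_{42}},
 \qquad\text{so that}\qquad b\,t_{43}=\sqrt\tau\,a\,t_{31}.
\end{equation}
A block of exchanged dimension $\Delta=2h$ is subject to the following assumptions.
\begin{enumerate}
 \item[(A1)] It has the covariant form
 \begin{equation}\label{eq:prefactor}
  W=\cP\,U(\tau,\xi,\eta),\qquad
  \cP=\frac1{\sqrt{t_{21}t_{43}}}
  \exp\!\left[-\frac{x_{21}^2}{2t_{21}}-\frac{x_{32}^2}{t_{32}}
  -\frac{x_{43}^2}{2t_{43}}\right],
 \end{equation}
 and so obeys the Ward identities: every generator, summed over the four
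 insertions, annihilates $W$.\footnote{This standard fact \cite{Henkel,VolovichWen}
 holds for every smooth $U$. Indeed,
 $\cP=k_{31}k_{42}\,\tau^{-1/2}e^{-\xi^2-\eta^2}$, where
 $k_{ij}=t_{ij}^{-1/2}e^{-x_{ij}^2/(2t_{ij})}$ is the covariant two-point function.
 Translations, boosts, and dilatations visibly preserve \eqref{eq:invariants}. For
 small $c$, the map $(t,x)\mapsto(t,x)/(1+ct)$ preserves $\tau$ and divides the
 numerator and denominator of
 $\xi=\det(1,t_i,x_i)_{i\le3}/\sqrt{2t_{21}t_{32}t_{31}}$ by the same factor
 $\prod_{i\le3}(1+ct_i)$. The same applies to $\eta$.}
 \item[(A2)] The endpoint equations $S_1W=S_4W=0$ hold.
 \item[(A3)] The Casimir equation $\widetilde C_4^{(12)}W=4(4h-1)(4h-5)W$ holds.
 Equivalently,
 \begin{equation}\label{eq:eigenvalue}
  (\Omega+\tfrac34)W=(2h-1)(2h-2)W.
 \end{equation}
 \item[(A4)] The function $U$ is smooth, is analytic in $(\xi,\eta)$, and satisfies
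 $U(\tau,-\xi,-\eta)=U(\tau,\xi,\eta)$. Here $(\xi,\eta)$ may range over
 $\mathbb R^2$ or over a disk about the origin.
\end{enumerate}

\subsection{Seeds, OPE conditions, and the theorem}
The seeds $B,Y$ and the unrescaled mixed derivative $J$ are defined on the collinear
locus $\xi=\eta=0$:
\begin{equation}\label{eq:seeds}
 B=U\big|_{\xi=\eta=0},\qquad
 J=\partial_\xi\partial_\eta U\big|_{\xi=\eta=0}=\sqrt\tau\,Y.
\end{equation}
The eigenvalue in \eqref{eq:eigenvalue} is shared by the half-dimensions $q=h$ and
$q=\frac32-h$, which form a shadow pair. For either choice, the \emph{OPE
condition} \cite[Sec.~6.1]{Shimada} requires the following functions to be given by
power series in $\tau$ near $\tau=0$:
\begin{equation}\label{eq:ope}
 \tau^{-q}B,\ \ \tau^{-q}Y\quad\text{(even primary)},\qquad
 \tau^{-q-1/2}B,\ \ \tau^{-q+1/2}Y\quad\text{(odd primary)}.
\end{equation}
We write $(c)_n=c(c+1)\cdots(c+n-1)$ and
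\begin{equation}\label{eq:notation}
 \begin{gathered}
 \theta=\tau\partial_\tau,\qquad \cD=\sqrt\tau\,\partial_\xi\partial_\eta,\qquad
 p_h(\theta)=(\theta-h)(\theta+h-\tfrac32),\\
 E_\lambda(x)=\hyp11(\lambda;\tfrac12;x^2),\qquad
 O_\lambda(x)=x\,\hyp11(\lambda+\tfrac12;\tfrac32;x^2).
 \end{gathered}
\end{equation}
The last two are the even and odd solutions of $f''-2xf'=4\lambda f$ with
$E_\lambda(0)=O_\lambda'(0)=1$.

\begin{theorem}[Shimada \cite{Shimada}]\label{thm:main}
Let $W=\cP U$ be as in \textup{(A1)}.
\begin{enumerate}
 \item[\textup{(i)}] Taking seeds is a bijection from the even formal power series
 in $(\xi,\eta)$, with coefficients smooth in $\tau$, that solve the endpoint
 equations onto the pairs of smooth functions $(B,Y)$. Its inverse is the Kummer
 lift
 \begin{equation}\label{eq:lift}
  \begin{aligned}
  U={}&\hyp11(\theta;\tfrac12;\xi^2)\,\hyp11(\theta;\tfrac12;\eta^2)B\\
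  &+\sqrt\tau\,\xi\eta\;\hyp11(\theta+1;\tfrac32;\xi^2)\,
  \hyp11(\theta+1;\tfrac32;\eta^2)Y.
  \end{aligned}
 \end{equation}
 In particular, the seeds determine any $U$ that satisfies \textup{(A2)} and
 \textup{(A4)}.
 \item[\textup{(ii)}] Assume \textup{(A2)} and \textup{(A4)}. For every $h$, the
 Casimir equation is equivalent to
 \begin{equation}\label{eq:reduced}
  4p_h(\theta)U=\sqrt\tau\,(\theta-\tfrac12)\partial_\xi\partial_\eta U,
 \end{equation}
 and also to the seed system
 \begin{equation}\label{eq:BY}
  4p_h(\theta)B=\tau\theta Y,\qquad
  p_h(\theta+\tfrac12)Y=4\theta^2(\theta-\tfrac12)B.
 \end{equation}
 \item[\textup{(iii)}] Let $q\in\{h,\frac32-h\}$ with
 $4q-2\notin\{0,-1,-2,\ldots\}$. The solutions of \textup{(A1)--(A4)} that obey the
 even $(+)$ or odd $(-)$ OPE condition are exactly the multiples of
 \begin{equation}\label{eq:block}
  \boxed{U_{\pm,q}=\hyp11\bigl(2q-1;4q-2;\tfrac12\cD\bigr)\,
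  \tau^qf_\pm(\xi)f_\pm(\eta),\qquad f_+=E_q,\quad f_-=2O_q.}
 \end{equation}
 This series in $\cD$ converges for $0<\tau<1$ and all $(\xi,\eta)\in\mathbb C^2$.
 It equals the sum of Kummer products \eqref{eq:kummer-sums}, and its collinear
 values are
 \begin{equation}\label{eq:collinear}
  \begin{aligned}
  B_{+,q}&=\tau^q\,\hyp43\!\left(\begin{matrix}q,q,q,q-\frac12\\
   \frac12,2q-\frac12,2q-1\end{matrix};\tau\right),\\
  B_{-,q}&=\tau^{q+1/2}\,\hyp43\!\left(\begin{matrix}
   q+\frac12,q+\frac12,q+\frac12,q\\
   \frac32,2q-\frac12,2q\end{matrix};\tau\right).
  \end{aligned}
 \end{equation}
 If $4h\notin\mathbb Z$, then $U_{\pm,h}$ and $U_{\pm,3/2-h}$ form a basis of all
 solutions of \textup{(A1)--(A4)}.
\end{enumerate}
\end{theorem}
In Ref.~\cite{Shimada} the blocks are given as the sums \eqref{eq:kummer-sums}. The
form \eqref{eq:block} is the one that our proof produces.

\section{Endpoint equations and the two seeds}\label{sec:endpoints}
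For a differential operator $X$ in the original coordinates, write
$X\leadsto\widehat X$ if $X(\cP U)=\cP\,\widehat XU$ for all smooth
$U(\tau,\xi,\eta)$. The coefficients of $\widehat X$ may depend on the times. From
\eqref{eq:invariants} and \eqref{eq:prefactor},
\begin{equation}\label{eq:chain}
 \partial_{x_1}\leadsto v_{21}+a\,\partial_\xi,\qquad
 \partial_{x_4}\leadsto-v_{43}+b\,\partial_\eta.
\end{equation}
As a function of $(t_1,x_1)$, the prefactor is a multiple of a heat kernel. Hence
$S_1\cP=0$ and
\[
 \cP^{-1}S_1\cP=(\partial_{t_1}+v_{21}\partial_{x_1})+\tfrac12\partial_{x_1}^2 .
\]
The vector field in parentheses slides insertion 1 along the segment $12$. It
preserves the three velocities, and therefore $\eta$ and $\xi/\sqrt\tau$. Since
$\partial_{t_1}\log\tau=-2a^2$, it acts on $U$ as $-a^2(2\theta+\xi\partial_\xi)$.
Likewise $\cP^{-1}S_4\cP=(\partial_{t_4}+v_{43}\partial_{x_4})-\frac12\partial_{x_4}^2$,
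where the vector field preserves $\xi$ and $\eta/\sqrt\tau$, and
$\partial_{t_4}\log\tau=2b^2$. Thus
\begin{equation}\label{eq:endpoints}
 S_1\leadsto\tfrac12a^2L_\xi,\qquad S_4\leadsto-\tfrac12b^2L_\eta,\qquad
 L_x=\partial_x^2-2x\partial_x-4\theta\quad(x=\xi,\eta),
\end{equation}
and the endpoint equations read $L_\xi U=L_\eta U=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We argue as in \cite[Sec.~4.2]{Shimada}. For the derivatives
$U_{ij}=\partial_\xi^i\partial_\eta^jU|_{\xi=\eta=0}$, the two equations say
$U_{i+2,j}=(4\theta+2i)U_{ij}$ and $U_{i,j+2}=(4\theta+2j)U_{ij}$. Evenness means
that $U_{ij}=0$ for odd $i+j$. The general solution is therefore
\begin{equation}\label{eq:taylor}
 U_{2m,2n}=4^{m+n}(\theta)_m(\theta)_nB,\qquad
 U_{2m+1,2n+1}=4^{m+n}\sqrt\tau\,(\theta+1)_m(\theta+1)_nY,
\end{equation}
with arbitrary $B$ and $Y$. This is \eqref{eq:lift}, because
$(2m)!=4^mm!(\frac12)_m$ and $(2m+1)!=4^mm!(\frac32)_m$.
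\end{proof}

Let $\cE$ be the space of functions $U$ satisfying (A2) and (A4). The operator
$\cD$ lowers the degrees in $\xi$ and $\eta$ by one and raises the degree in
$\sqrt\tau$ by one, so it commutes with $L_\xi$ and $L_\eta$. So does $\theta$.
Both preserve evenness, and for $U\in\cE$ the function
$4\theta U=(\partial_\xi^2-2\xi\partial_\xi)U$ is again analytic in $(\xi,\eta)$.
Consequently
\begin{equation}\label{eq:invariance}
 \theta\cE\subset\cE,\qquad \cD\cE\subset\cE.
\end{equation}

\section{Factorization of the Casimir and the seed system}\label{sec:casimir}
\subsection{Completing the square}
Introduce a reference time $u$, and set $G(u)=G-uP$ and $K(u)=K-uD+u^2H$. These are
the operators $G$ and $K$ of \eqref{eq:generators} with $t$ replaced by $t-u$ in
their coefficients. Squaring $G_i(u)=(t_i-u)\partial_{x_i}+m_ix_i$ gives
\begin{equation}\label{eq:square}
 \boxed{K_i(u)=(t_i-u)^2S_i+\frac{G_i(u)^2}{2m_i}.}
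\end{equation}
Note also that $t_i$ and $S_i$ commute with all $P_j$ and $G_j$. The only case to
check is $[S_i,G_i]=\partial_{x_i}-\partial_{x_i}=0$.

We shall sum \eqref{eq:square} first over two insertions and then over all four. The
results involve the first-order operators
\begin{equation}\label{eq:factors}
 X_2=x_{21}-t_{21}\partial_{x_1},\qquad X_3=x_{31}-t_{31}\partial_{x_1},\qquad
 Z=x_{43}+t_{43}\partial_{x_4}.
\end{equation}

\begin{lemma}[The pair Casimir]\label{lem:pair}
As differential operators,
\begin{equation}\label{eq:pair}
 \Omega+\tfrac34=X_2^2S_2+
 \bigl[(x_{21}-t_{21}\partial_{x_2})^2-4t_{21}^2S_2\bigr]S_1 .
\end{equation}
\end{lemma}
\begin{proof}
For quadratic polynomials $F=F_0+F_1u+F_2u^2$ with operator coefficients, define
the polarized discriminant
$\langle F,\widetilde F\rangle=F_1\widetilde F_1-2F_0\widetilde F_2-2F_2\widetilde F_0$.
Definition \eqref{eq:quartic} says that $\Omega=\langle\cK,\cK\rangle$, where
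$\cK(u)=K(u)-G(u)^2/(2M)$ is formed from the pair sums. By \eqref{eq:square},
\begin{equation}\label{eq:three-terms}
 \cK(u)=(t_1-u)^2S_1+(t_2-u)^2S_2-\tfrac14R(u)^2,\qquad R(u)=G_1(u)-G_2(u).
\end{equation}
We expand $\langle\cK,\cK\rangle$ in these three terms. If the coefficients of $F$
commute with $t_i$ and $S_i$, then
\[
 \langle F,(t_i-u)^2S_i\rangle=\langle(t_i-u)^2S_i,F\rangle=-2F(t_i)S_i .
\]
The cross terms therefore add up to $R(t_2)^2S_2+R(t_1)^2S_1-4t_{21}^2S_2S_1$. This
is the right side of \eqref{eq:pair}, since $R(t_2)=X_2$ and
$R(t_1)=x_{21}-t_{21}\partial_{x_2}$.

Each of the first two terms of \eqref{eq:three-terms}, paired with itself, gives
$-2[[S_i,t_i],t_i]S_i=0$. For the third, write $R(u)=r_0+r_1u$, where
$r_1=\partial_{x_2}-\partial_{x_1}$ and $[r_1,r_0]=2$. With $\rho=r_0r_1$,
\[
 \langle R^2,R^2\rangle=\{r_0,r_1\}^2-2r_0^2r_1^2-2r_1^2r_0^2
 =(2\rho+2)^2-2\rho(\rho-2)-2(\rho+2)(\rho+4)=-12 .
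\]
This term contributes $-\frac{12}{16}=-\frac34$ to $\Omega$.
\end{proof}

\begin{lemma}[The Ward identity at time $t_3$]\label{lem:ward}
If $W$ obeys the Ward identities, then
\begin{equation}\label{eq:ward}
 (t_{31}^2S_1+t_{32}^2S_2+t_{43}^2S_4)W=X_3(X_3+Z)W.
\end{equation}
\end{lemma}
\begin{proof}
The identities $\sum_iG_i(u)W=\sum_iK_i(u)W=0$ hold at every configuration for
every $u$, so we may put $u=t_3$. The operators $\gamma_i=G_i(t_3)$ commute with one
another, and the first identity gives
$\gamma_2^2W=(\gamma_1+\gamma_3+\gamma_4)^2W$. By the second identity and
\eqref{eq:square}, the left side of \eqref{eq:ward} equals
\[
 \tfrac12(\gamma_1^2+\gamma_2^2-\gamma_3^2-\gamma_4^2)W
 =(\gamma_1+\gamma_3)(\gamma_1+\gamma_4)W.
\]
Finally, $\gamma_1+\gamma_3=X_3$ and $\gamma_4-\gamma_3=Z$.
\end{proof}

\subsection{From the four factors to the seed equations}\label{sec:equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
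Since $S_1W=S_4W=0$, the two lemmas give
\begin{equation}\label{eq:factorized}
 \boxed{(\Omega+\tfrac34)W=t_{32}^{-2}\,X_2^2\,X_3\,(X_3+Z)\,W.}
\end{equation}
Put $A=\partial_\xi-2\xi$. Using \eqref{eq:chain}, \eqref{eq:ab}, and
$x_{31}-t_{31}v_{21}=t_{32}(v_{32}-v_{21})=2at_{31}\xi$, we find
\begin{equation}\label{eq:factor-images}
 X_2\leadsto-at_{21}\,\partial_\xi,\qquad X_3\leadsto-at_{31}\,A,\qquad
 Z\leadsto at_{31}\sqrt\tau\,\partial_\eta .
\end{equation}
No time derivative occurs, so these rules can be composed, and the scalar factors
combine to $(a^2t_{21}t_{31}/t_{32})^2=\frac14$. With $N=A\partial_\xi$ we have
$\partial_\xi A=N-2$ and $\partial_\xi^2A=(N-4)\partial_\xi$. Hence
\begin{equation}\label{eq:number}
 \cP^{-1}(\Omega+\tfrac34)W
 =\tfrac14\,\partial_\xi^2A\,(A-\sqrt\tau\,\partial_\eta)U
 =\tfrac14(N-4)(N-2-\cD)U.
\end{equation}
On $\cE$, the equation $L_\xi U=0$ says that $N=4\theta$. By \eqref{eq:invariance}
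we may substitute this in both factors, and the Casimir equation becomes
\begin{equation}\label{eq:reduced-factored}
 (\theta-1)(4\theta-2-\cD)U=(2h-1)(2h-2)U .
\end{equation}
This is $4p_h(\theta)U=(\theta-1)\cD U$, which is \eqref{eq:reduced}.

Both sides of \eqref{eq:reduced} lie in $\cE$. By part (i), they are equal if and
only if their collinear values and mixed derivatives agree. As
$U_{22}=16\theta^2B$ by \eqref{eq:taylor}, these conditions are
\begin{equation}\label{eq:BJ}
 4p_h(\theta)\binom BJ=\sqrt\tau\,(\theta-\tfrac12)\binom{J}{16\theta^2B}.
\end{equation}
Substituting $J=\sqrt\tau\,Y$ gives \eqref{eq:BY}.
\end{proof}

\section{Explicit blocks: both parities from one recursion}\label{sec:blocks}
Sections~\ref{sec:existence}--\ref{sec:products} prove part (iii). For either
choice of $q$, the hypothesis on $4q-2$ gives
\begin{equation}\label{eq:indicial}
 4p_h(q+\tfrac k2)=k(4q+k-3)\ne0\qquad(k=1,2,\ldots),
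\end{equation}
whereas $p_h(q)=0$.

\subsection{Existence and convergence}\label{sec:existence}
Let $f$ be $f_+$ or $f_-$. Since $f''-2xf'=4qf$, the product
$V_0=\tau^qf(\xi)f(\eta)$ lies in $\cE$. By \eqref{eq:invariance}, so does
\[
 V_k=\cD^kV_0=\tau^{q+k/2}f^{(k)}(\xi)f^{(k)}(\eta).
\]
For $U=\sum_{k\ge0}c_kV_k$ with $c_0=1$, the equation
$4p_h(\theta)U=(\theta-1)\cD U$ holds term by term when
\begin{equation}\label{eq:recursion}
 k(4q+k-3)\,c_k=\tfrac12(2q+k-2)\,c_{k-1},\qquad\text{that is,}\qquad
 c_k=\frac{(2q-1)_k}{(4q-2)_k\,2^kk!}.
\end{equation}
This is the series \eqref{eq:block}.

To prove convergence, put $\phi_k=f^{(k)}/\sqrt{2^kk!}$. The series then resembles
Mehler's formula:
\begin{equation}\label{eq:mehler}
 \tau^{-q}U_{\pm,q}=\sum_{k\ge0}\frac{(2q-1)_k}{(4q-2)_k}\,
 \tau^{k/2}\phi_k(\xi)\phi_k(\eta).
\end{equation}
Differentiating the equation for $f$ gives
\begin{equation}\label{eq:derivatives}
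 f^{(k+2)}=2xf^{(k+1)}+(4q+2k)f^{(k)},
\end{equation}
or equivalently
\[
 \phi_{k+2}=\sqrt{\frac2{k+2}}\;x\,\phi_{k+1}+\frac{k+2q}{\sqrt{(k+1)(k+2)}}\,\phi_k .
\]
The two coefficients tend to $0$ and $1$, uniformly for $x$ in a compact subset of
$\mathbb C$. On such a set, therefore, $\phi_k=O((1+\epsilon)^k)$ for every
$\epsilon>0$. The Pochhammer quotient in \eqref{eq:mehler} obeys the same bound,
since $(2q-1+k)/(4q-2+k)\to1$. Thus \eqref{eq:mehler} is a locally uniformly
convergent series of holomorphic functions of $(\sqrt\tau,\xi,\eta)$ for
$|\sqrt\tau|<1$. It may be differentiated termwise, so $U_{\pm,q}$ satisfies
(A1)--(A4).

For $f_+$, only even $k$ contribute to $B$ and only odd $k$ to $J$. For $f_-$ the
roles are reversed. These are the OPE conditions \eqref{eq:ope}.

\subsection{Uniqueness and the shadow branches}\label{sec:uniqueness}
We first note that \eqref{eq:BJ} has no singular point in $0<\tau<1$. Work modulo
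linear combinations of $B,\theta B,J,\theta J$ with fixed smooth coefficients. The
first equation gives $\theta^2B\equiv0$, and its derivative gives
$4\theta^3B\equiv\sqrt\tau\,\theta^2J$. The second equation then gives
$(1-\tau)\theta^2J\equiv0$. Hence $(B,\theta B,J,\theta J)$ obeys a regular linear
first-order system. The solutions of (A1)--(A4) therefore form a space of dimension
at most four, and each is determined by its seeds near $\tau=0$.

Under either OPE condition, $(B,J)=\sum_{k\ge0}\mathbf s_k\tau^{q+k/2}$ near
$\tau=0$, with $\mathbf s_k\in\mathbb C^2$. By \eqref{eq:BJ} and
\eqref{eq:indicial}, each $\mathbf s_k$ is determined linearly by
$\mathbf s_{k-1}$. The even condition makes $\mathbf s_0$ a multiple of $(1,0)$,
and the odd condition makes it a multiple of $(0,1)$. In each case the solutions
form a space of dimension at most one, which contains the nonzero function
$U_{\pm,q}$.

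If $4h\notin\mathbb Z$, both values of $q$ are allowed. The collinear values
\eqref{eq:collinear}, computed next, then have the distinct leading exponents $h$,
$h+\frac12$, $\frac32-h$, and $2-h$. The four blocks are thus independent and form
a basis.

\subsection{Kummer products and collinear values}\label{sec:products}
By \eqref{eq:derivatives}, $f^{(k)}$ solves the equation for $f$ with $q$ replaced
by $q+k/2$. It has definite parity, so it is a multiple of $E_{q+k/2}$ or
$O_{q+k/2}$. The multiple is fixed by \eqref{eq:derivatives} at $x=0$, which gives
$E_q^{(2n)}(0)=4^n(q)_n$ and $O_q^{(2n+1)}(0)=4^n(q+\frac12)_n$. Put $d_k=4^kc_k$,
$\mathsf E_\lambda=\tau^\lambda E_\lambda(\xi)E_\lambda(\eta)$, and
$\mathsf O_\lambda=\tau^\lambda O_\lambda(\xi)O_\lambda(\eta)$. Separating even and
odd $k$ yields
\begin{equation}\label{eq:kummer-sums}
 \begin{aligned}
 U_{+,q}&=\sum_{n\ge0}\bigl[(q)_n^2\,d_{2n}\,\mathsf E_{q+n}
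   +4(q)_{n+1}^2\,d_{2n+1}\,\mathsf O_{q+n+1/2}\bigr],\\
 U_{-,q}&=\sum_{n\ge0}(q+\tfrac12)_n^2\bigl[4d_{2n}\,\mathsf O_{q+n}
   +d_{2n+1}\,\mathsf E_{q+n+1/2}\bigr].
 \end{aligned}
\end{equation}
The duplication rule $(2c)_{2n}=4^n(c)_n(c+\frac12)_n$ turns \eqref{eq:recursion}
into
\begin{equation}\label{eq:d}
 d_{2n}=\frac{(q-\frac12)_n(q)_n}{n!\,(\frac12)_n(2q-1)_n(2q-\frac12)_n},\qquad
 d_{2n+1}=\frac{(q)_n(q+\frac12)_n}{n!\,(\frac32)_n(2q-\frac12)_n(2q)_n}.
\end{equation}
These are the blocks of \cite[Secs.~6.2--6.3]{Shimada}, with the same
normalization.\footnote{Up to alternating signs, the numbers $d_k$ also arise in
\cite[Appendix~B.3]{Shimada}, as the Taylor coefficients of the Bessel kernel in the
Calogero integral. Formula \eqref{eq:block} is the differential counterpart of that
integral.} On the collinear locus $\mathsf E_\lambda=\tau^\lambda$ and
$\mathsf O_\lambda=0$, which gives \eqref{eq:collinear}. This completes the proof
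of Theorem~\ref{thm:main}.\qed

\subsection{Removable resonances}\label{sec:resonance}
The excluded values $q=(1-j)/2$, with $j=0,1,\ldots$, are reached by continuity. In
$c_k$, the vanishing factor $4q-2+2j$ of the denominator is twice a factor of the
numerator. The bounds of Section~\ref{sec:existence} are then uniform in nearby
$q$, so $U_{\pm,q}$ has a limit that solves (A1)--(A4). For example,
$4c_{k+1}$ at $q=\frac12$ equals $c_k$ at $q=1$, and $O_{1/2}'=E_1$. Hence
\begin{equation}\label{eq:invisible}
 U_{-,1/2}=U_{+,1}+4\sqrt\tau\,O_{1/2}(\xi)O_{1/2}(\eta).
\end{equation}
The last term vanishes on the collinear locus, takes both signs, and dominates as
$\tau\to0$ when $\xi\eta\ne0$. This is the identity on which the nonnegativity
argument of \cite[Sec.~7.4]{Shimada} rests.

\section{Discussion and outlook}\label{sec:discussion}
The reduction of the Casimir has come from the single identity \eqref{eq:square},
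and each factor in \eqref{eq:factorized} has a direct meaning. The operator $X_2$
is the separation of the first two particles at time $t_2$, after particle 1 has
propagated freely from $t_1$. By Lemma~\ref{lem:pair}, the Casimir equation is
$X_2^2S_2W=gW$ with $g=(\Delta-1)(\Delta-2)$. This is a Schr\"odinger equation with
an inverse-square potential, multiplied through by the squared separation. It
extends to unequal times the link with the Calogero model found in
\cite[Sec.~7.1]{Shimada}. The remaining factors $X_3$ and $X_3+Z$ commute, and they
annihilate the Wick contractions $k_{31}k_{42}$ and $k_{41}k_{32}$ of heat kernels,
respectively. The free bosonic and fermionic correlators are thus visibly solutions
at $g=0$.

The square \eqref{eq:square} can also be completed in $d$ spatial dimensions, for
fields of dimension $d/2$. This may be a useful starting point for the
higher-dimensional problem raised in \cite[Sec.~8.3]{Shimada}, which we do not
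address here.

\appendix
\section{The Casimir without the endpoint equations}\label{app:offshell}
Lemmas~\ref{lem:pair} and~\ref{lem:ward} do not assume (A2). Keeping the terms
dropped in Section~\ref{sec:equivalence} gives the exact identity
\cite[Eq.~(5.2)]{Shimada}, as we now check. Put
\[
 \Pi=A(A-\sqrt\tau\,\partial_\eta),\qquad
 \Sigma=\Pi-\tfrac12L_\xi+\tfrac\tau2L_\eta,\qquad
 \mu=\frac1{4a^2t_{21}^2}=\frac1{2t_{21}}+\frac1{2t_{32}}.
\]
Equations \eqref{eq:ward}, \eqref{eq:endpoints}, and \eqref{eq:factor-images} give
$S_2\leadsto\mu\Sigma$. Differentiating \eqref{eq:invariants} and
\eqref{eq:prefactor} with respect to $x_2$ gives
$x_{21}-t_{21}\partial_{x_2}\leadsto(2A-\partial_\xi-\sqrt\tau\,\partial_\eta)/(2a)$.
The three terms of \eqref{eq:pair} therefore become
\begin{align*}
 X_2^2S_2&\leadsto\tfrac14\partial_\xi^2\Sigma,\\
 (x_{21}-t_{21}\partial_{x_2})^2S_1&\leadsto
 \tfrac18\bigl(4\Pi-4N+4+2\cD+\partial_\xi^2+\tau\partial_\eta^2\bigr)L_\xi,\\
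 -4t_{21}^2S_1S_2&\leadsto-\tfrac12(L_\xi+4)\Sigma=(1-\tfrac12\Sigma)L_\xi .
\end{align*}
The last line uses $\partial_{t_1}\mu=1/(2t_{21}^2)$, $[L_\xi,A]=-2A$, and
$[L_\xi,\sqrt\tau]=-2\sqrt\tau$. In the sum, the terms $\Pi L_\xi$ and
$\partial_\xi^2L_\xi$ cancel. Since $\partial_\xi^2\Pi=(N-4)(N-2-\cD)$ and $L_\xi$
commutes with $N$, $\cD$, and $L_\eta$, what remains is
\[
 \tfrac14(N-L_\xi-4)(N-L_\xi-2-\cD)
 +\tfrac\tau8\bigl[(\partial_\eta^2-L_\eta)L_\xi+(\partial_\xi^2-L_\xi)L_\eta\bigr].
\]
Substituting $N-L_\xi=4\theta$ and subtracting $(2h-1)(2h-2)$, we obtain
\begin{equation}\label{eq:offshell}
 \begin{aligned}
 \tfrac1{16}\bigl[\widetilde C_4^{(12)}-4(4h-1)(4h-5)\bigr]\leadsto{}&
 4p_h(\theta)-\sqrt\tau\,(\theta-\tfrac12)\partial_\xi\partial_\eta\\
 &+\tfrac\tau4\bigl[(2\theta+\eta\partial_\eta)L_\xi
 +(2\theta+\xi\partial_\xi)L_\eta\bigr].
 \end{aligned}
\end{equation}

\end{document}
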